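\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\HP}{\mathbb H}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\ex}{\mathbf e}
\newcommand{\tp}{{\mathsf T}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{Fact}{Fact}
\newtheorem*{TheoremX}{Theorem}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\newtheorem{Example}[Theorem]{Example}
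\newtheorem*{Remark}{Remark}

\title{Square Roots of Theta Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A principally polarized abelian variety which becomes a Jacobian over
the algebraic closure may fail to be one over the ground field. In
genus three this obstruction, found by Serre, is the square class of
the product of the 36 even theta constants. In higher genus the
product of all even theta constants is known not to detect it. We show
that a product of just 36 theta constants computes the obstruction in
every genus, provided that the product is non-zero and the $4$-torsion
is rational. The proof reads off the monodromy of the square root of a
theta product from its orders at infinity. A second formula, involving
a fourth derivative, applies to every non-hyperelliptic Jacobian over
every field of characteristic different from two.
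\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\part*{Introduction}

The theta function of genus $g$ with characteristic $m=(m',m'')$ in
$\{0,1\}^g\times\{0,1\}^g$ is the series
\begin{equation}\label{eq:theta}
  \theta_m(\tau,z)=\sum_{r\in\Z^g+m'/2}
  \ex\bigl(\tfrac12\, r^\tp\tau r+r\cdot(z+\tfrac12m'')\bigr)
  \qquad\bigl(\ex(x)=e^{2\pi ix}\bigr),
\end{equation}
where $\tau$ lies in the Siegel half-space $\HP_g$ and $z$ in $\C^g$.
As a function of $z$ it has the parity of $m'\cdot m''$, and for even
$m$ the values $\theta_m(\tau)=\theta_m(\tau,0)$ are the theta
constants. Assume throughout that $g\ge3$. Let $\Sigma$ be the set of
the 36 even characteristics with $m'_j=m''_j=0$ for all $j>3$, and put
\begin{equation}\label{eq:chi}
  \chi(\tau)=\prod_{m\in\Sigma}\theta_m(\tau).
\end{equation}
A curve $C$ together with a symplectic basis $\alpha$ of $H_1(C,\Z)$
has a period matrix, so we can view $\chi$ as a function on the Torelli
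space of all such pairs. Our results rest on the following property of
this function.

\begin{Fact}
  In every genus $g\ge3$, the function $\chi$ is the square of a
  holomorphic function $F$ on Torelli space, and
  $F(C,-\alpha)=-F(C,\alpha)$.
\end{Fact}

The pairs $(C,\alpha)$ and $(C,-\alpha)$ have the same period matrix.
The root $F$ thus separates the two sheets of the period map, and this
has an arithmetic meaning. Let $A$ be a principally polarized abelian
variety over a field $k$ of characteristic different from~$2$, and
suppose that $A$ becomes the Jacobian of a non-hyperelliptic curve over
$\bar k$. Serre~\cite{Serre} proved that there is a unique class $d(A)$
in $k^*/k^{*2}$ such that the quadratic twist of $A$ by $d(A)$ is a
Jacobian over $k$. This class is called \emph{Serre's obstruction}.
Over a finite field it decides, for instance, whether a given abelian
variety leads to a curve with very many points or to one with very few.

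Serre asked how to compute $d(A)$ from $A$. For $g=3$ he proposed an
answer based on Klein's formula~\cite{Klein}, which identifies $\chi$
with the square of the discriminant of a plane quartic: up to an
explicit constant, $d(A)$ should be the value of $\chi$ at $A$. This was
proved by Lachaud, Ritzenthaler and Zykin~\cite{LR,LRZ}; see also
Meagher~\cite{Meagher}. Ritzenthaler~\cite{Rit} applied it to curves
with many points, and Beauville and Ritzenthaler~\cite{BR} gave a
geometric criterion, again for $g=3$.

The paper~\cite{LRZ} ends with the problem of extending Klein's formula
and Serre's method to $g>3$, and it points out two difficulties. The
product of all even theta constants still has a square root on the
moduli space of curves, by work of Tsuyumine~\cite{Tsu} and
Ichikawa~\cite{Ichikawa}, but it no longer sees the obstruction.
Moreover, for even $g$ the square class of a scalar modular form of
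level one is unchanged by twisting. We show that Serre's criterion
nevertheless survives in all genera, if one keeps the 36 factors and
uses the level structure which is needed to name them.

\begin{TheoremX}
  Let $A$ be a principally polarized abelian variety of dimension
  $g\ge3$ over a field $k$ of characteristic different from $2$. Assume
  that $A$ is a Jacobian over $\bar k$, that its $4$-torsion points are
  rational, and that $\chi(A)\ne0$. Then $A$ is a Jacobian over $k$ if
  and only if $\chi(A)$ is a square in $k$.
\end{TheoremX}

Here $\chi(A)$ is computed using any symplectic basis of $A[4]$ and any
non-zero $g$-form defined over $k$. The full statement is
Theorem~\ref{thm:serre}. It only requires the $2$-torsion and
$\sqrt{-1}$ to be rational, in which case an explicit quadratic
character appears. In genus four every non-hyperelliptic Jacobian has a
basis for which $\chi(A)\neq0$ (Corollary~\ref{cor:four}).

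The two hypotheses, on the torsion and on the non-vanishing, disappear
if one gives up the product form. Theorem~\ref{thm:fourth} expresses
$d(A)$, for every non-hyperelliptic Jacobian and every field of
characteristic different from $2$, by a fourth derivative of a theta
function of order two. We do not obtain a closed formula by a scalar
modular form of level one.

Part~I treats arbitrary products of theta constants and gives a
congruence condition on their orders at infinity under which their
square roots are modular. Part~II contains examples, among them the Fact
above. The arithmetic consequences are drawn in Part~III.

\part*{Part I: Basic Theory}

\section{Review of theta constants}\label{sec:review}

Let $\Gamma=\Sp(2g,\Z)$, and let $\Gamma(n)$ be its principal congruence
subgroup of level $n$. We read characteristics modulo $2$. An element
$\sigma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of
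$\Gamma$ acts on them, preserving parity, by
\[
  \sigma\cdot m=\bigl(dm'+cm''+\diag(cd^\tp),\;
  bm'+am''+\diag(ab^\tp)\bigr).
\]
The group $\Gamma(2)$ acts trivially. The transformation law of the
theta constants~\cite[Ch.~V]{Igusa} implies
\begin{equation}\label{eq:law}
  \theta_{\sigma\cdot m}(\sigma\tau)^8=\det(c\tau+d)^4\,\theta_m(\tau)^8 .
\end{equation}

To a vector $v=(x,y)$ in $\Z^g\times\Z^g$ we attach the transvection
\[
  t_v=\begin{pmatrix}1-xy^\tp&xx^\tp\\-yy^\tp&1+yx^\tp\end{pmatrix},
  \qquad\text{so that}\qquad \sigma t_v\sigma^{-1}=t_{\sigma v}.
\]
To a characteristic $m$ we attach the quadratic form
\[
  q_m(v)=x\cdot y+x\cdot m'+y\cdot m''\bmod 2,
\]
whose values we regard as the integers $0$ and $1$. For $\sigma=t_v$ one
has $ab^\tp=(1-x\cdot y)xx^\tp$ and $cd^\tp=-(1+x\cdot y)yy^\tp$, and
hence
\[
  t_v\cdot m=m+\bigl(1+q_m(v)\bigr)(y,x).
\]
If $v\not\equiv0\bmod2$, then $t_v$ therefore fixes $m$ exactly when
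$q_m(v)=1$. It follows that
\begin{equation}\label{eq:equiv}
  q_{\sigma\cdot m}(\sigma v)=q_m(v).
\end{equation}
For the vector $v_0=(e_1,0)$ we have $q_m(v_0)=m_1'$, and $t_{v_0}$ acts
on $\HP_g$ by adding $1$ to $\tau_{11}$.

Let $\T$ be the Teichm\"uller space and $\Mod$ the mapping class group
in genus $g$. The action on homology gives a surjection
$f\mapsto\sigma_f$ of $\Mod$ onto $\Gamma$, and the period map
$\tau:\T\to\HP_g$ satisfies $\tau(ft)=\sigma_f\tau(t)$. The kernel of
this surjection is the Torelli group. The quotient of $\T$ by the
Torelli group is Torelli space, on which $-1\in\Gamma$ acts by
$(C,\alpha)\mapsto(C,-\alpha)$. We write $\Mod(n)$ for the inverse image
of $\Gamma(n)$. Two known results will be used.

\begin{TheoremX}[Tsuyumine \cite{Tsu}; see also \cite{Teixidor}]
  For every even $m$, the function $\theta_m\circ\tau$ on $\T$ is the
  square of a holomorphic function $\varphi_m$, which does not vanish
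  identically.
\end{TheoremX}

\begin{TheoremX}[Humphries \cite{Humphries}]
  For $g\ge3$, the group $\Mod(2)$ is generated by the squares of the
  Dehn twists about non-separating simple closed curves.
\end{TheoremX}

We fix a choice of the roots $\varphi_m$ once and for all.

\section{The order of a theta product at infinity}\label{sec:order}

\begin{Definition}
  A \emph{theta product} is a function $P=\prod_m\theta_m^{n_m}$, where
  $m$ runs through the even characteristics and the $n_m$ are
  non-negative integers. Its \emph{length} is $\sum_m n_m$. Its
  \emph{order at infinity} is the integer-valued function
  \[
    \ord_P(v)=\sum_m n_m\,q_m(v)\qquad(v\in\F_2^{2g}).
  \]
\end{Definition}

The proof of the next lemma explains the name: when a non-separating
cycle of class $v$ is pinched, $P$ vanishes to the order $\ord_P(v)/8$.

\begin{Lemma}\label{lem:twist}
  There is a (left or right) Dehn twist $D$ about a non-separating curve
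  such that $\sigma_D=t_{v_0}$ and
  \[
    \varphi_m(D^2t)=\ex(m_1'/8)\,\varphi_m(t)
  \]
  for all even $m$ and all $t$ in $\T$.
\end{Lemma}

\begin{proof}
  Take a general marked curve $C'$ of genus $g-1$, with period matrix
  $\tau'$. Its even theta constants are non-zero, and so are the
  gradients of its odd theta functions at the origin. Let $p_1$ be a
  general point of $C'$, let $p_2\ne p_1$ be close to it, and let
  $z\in\C^{g-1}$ be the integral of the normalized differentials along a
  short path from $p_1$ to $p_2$. Then
  \begin{equation}\label{eq:nonzero}
    \theta_{\bar m}(\tau',z/2)\ne0
  \end{equation}
  for every characteristic $\bar m$ of genus $g-1$, whether even or odd.

  We identify $p_1$ with $p_2$ and smooth the resulting node with
  parameter $\ex(w)$. This gives a holomorphic map $u$ from a half-plane
  $\operatorname{Im}w\gg0$ to $\T$ with $u(w+1)=D\,u(w)$, where $D$ is
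  the twist about the vanishing cycle. We use the vanishing cycle and
  the short path as the first pair of cycles of the marking. By
  \cite[Cor.~3.8]{Fay},
  \[
    \tau(u(w))=\begin{pmatrix}w+w_0&z^\tp\\z&\tau'\end{pmatrix}
    +O(\ex(w)),
  \]
  where $w_0$ is a constant and the error term is holomorphic in
  $\ex(w)$.

  Let $\bar m$ be obtained from $m$ by deleting $m_1'$ and $m_1''$.
  Collecting the terms of~\eqref{eq:theta} according to the value of
  $r_1$, we find
  \[
    \theta_m\bigl(\tau(u(w))\bigr)=\ex(m_1'w/8)\,h_m\bigl(\ex(w/2)\bigr)
  \]
  with $h_m$ holomorphic at $0$. If $m_1'=0$, then $\bar m$ is even and
  $h_m(0)=\theta_{\bar m}(\tau')$. If $m_1'=1$, then $\bar m$ has the
  parity of $m_1''$. The terms with $r_1=\pm\frac12$ are then equal, and
  \[
    h_m(0)=2\,i^{m_1''}\,\ex(w_0/8)\,\theta_{\bar m}(\tau',z/2).
  \]
  In both cases $h_m(0)\ne0$, in the second one by~\eqref{eq:nonzero}.
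  Thus $\varphi_m(u(w))$ is $\ex(m_1'w/16)$ times a holomorphic function
  of $\ex(w/2)$. Replacing $w$ by $w+2$ proves the formula of the lemma
  for $t=u(w)$.

  Finally, the quotient $\varphi_m(D^2t)/\varphi_m(t)$ is constant on
  $\T$, since its $16$th power is $1$ by~\eqref{eq:law}. So the formula
  holds for all $t$.
\end{proof}

\section{Square roots}\label{sec:roots}

Every quadratic form on $\F_2^{2g}$ can be written uniquely as
\[
  Q(x,y)=\sum_{i,j}\alpha_{ij}x_iy_j
  +\sum_{i\le j}\bigl(\beta_{ij}x_ix_j+\gamma_{ij}y_iy_j\bigr).
\]
We put $\tr Q=\sum_i\alpha_{ii}$. For
$\sigma=1+2\left(\begin{smallmatrix}X&Y\\Z&W\end{smallmatrix}\right)$ in
$\Gamma(2)$ we put
\[
  \nu_Q(\sigma)=(-1)^{\sum\alpha_{ij}X_{ij}+\sum\beta_{ij}Y_{ij}
  +\sum\gamma_{ij}Z_{ij}} .
\]
The map $\sigma\mapsto\frac12(\sigma-1)\bmod2$ is a homomorphism on
$\Gamma(2)$. Hence $\nu_Q$ is a character of $\Gamma(2)/\Gamma(4)$, and
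by construction
\begin{equation}\label{eq:nu}
  \nu_Q(t_v^2)=(-1)^{Q(v)},\qquad \nu_Q(-1)=(-1)^{\tr Q}.
\end{equation}

\begin{Theorem}\label{thm:root}
  Let $P$ be a theta product of length $4h$. Suppose that there is a
  quadratic form $Q$ on $\F_2^{2g}$ such that
  \begin{equation}\label{eq:cong}
    \ord_P(v)\equiv4\,Q(v)\bmod 8\qquad\text{for all }v.
  \end{equation}
  Then $P$ is the square of a holomorphic function $F$ on Torelli space,
  and
  \begin{equation}\label{eq:modular}
    F(\sigma t)=\nu_Q(\sigma)\,\det\bigl(c\tau(t)+d\bigr)^h\,F(t)
  \end{equation}
  for all $\sigma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$
  in $\Gamma(2)$. In particular,
  \[
    F(C,-\alpha)=(-1)^{gh+\tr Q}\,F(C,\alpha).
  \]
\end{Theorem}

\begin{proof}
  Put $F=\prod_m\varphi_m^{n_m}$, for the moment as a function on $\T$.
  The group $\Mod$ acts from the right on functions on $\T$ by
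  \[
    (G|f)(t)=\det\bigl(c\tau(t)+d\bigr)^{-h}G(ft),
    \qquad
    \sigma_f=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right).
  \]
  Taking $16$th powers and using~\eqref{eq:law}, we see that
  \begin{equation}\label{eq:slash}
    F|f=\mu(f)\prod_m\varphi_{\sigma_f^{-1}\cdot m}^{\,n_m}
  \end{equation}
  with a $16$th root of unity $\mu(f)$. For $f$ in $\Mod(2)$ this reads
  $F|f=\mu(f)F$. So the restriction of $\mu$ to $\Mod(2)$ is a
  character.

  Every Dehn twist about a non-separating curve is, up to inversion, of
  the form $fDf^{-1}$ with $D$ as in Lemma~\ref{lem:twist}. The image of
  $fDf^{-1}$ in $\Gamma$ is $t_v$, where $v=\sigma_fv_0$.
  By~\eqref{eq:equiv}, the first entry of $\sigma_f^{-1}\cdot m$ is
  $q_m(v)$. The lemma and~\eqref{eq:slash} therefore give
  \[
    F|fD^2=\ex\bigl(\ord_P(v)/8\bigr)\,F|f .
  \]
  Using~\eqref{eq:cong} and~\eqref{eq:nu} we obtain
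  \[
    \mu(fD^2f^{-1})=(-1)^{Q(v)}=\nu_Q(t_v^2).
  \]
  By the theorem of Humphries, $\mu(f)=\nu_Q(\sigma_f)$ for all $f$ in
  $\Mod(2)$. In particular $F$ is invariant under the Torelli group, and
  \eqref{eq:modular} holds. The last assertion is the case $\sigma=-1$.
\end{proof}

We call a product satisfying the hypotheses of the theorem \emph{even}
or \emph{odd} according to the parity of $gh+\tr Q$.

\begin{Remark}
  Characters of $\Mod(2)$ indexed by theta characteristics are familiar
  in topology, where they are constructed from Rochlin invariants; see
  Birman and Craggs~\cite{BC} and Sato~\cite{Sato}. Their relation to
  theta multipliers was studied by Lee, Miller and Weintraub~\cite{LMW}.
  The proof above does not use this theory.
\end{Remark}

\part*{Part II: Examples}

\section{Even and odd products}\label{sec:examples}

We begin with a count. For $v\ne0$ in $\F_2^{2g}$, there are $2^{2g-2}$
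even and $2^{2g-2}$ odd characteristics with $q_m(v)=1$. Indeed,
by~\eqref{eq:equiv} we may take $v=v_0$. The condition then reads
$m_1'=1$, and changing $m_1''$ changes the parity of $m$.

\begin{Example}[All theta constants]\label{ex:all}
  For the product of all even theta constants, $\ord_P$ takes only the
  values $0$ and $2^{2g-2}$. Theorem~\ref{thm:root} applies with $Q=0$
  and $h=2^{g-3}(2^g+1)$, and the root is the form of Tsuyumine and
  Ichikawa. This product is odd for $g=3$ and even for all $g\ge4$,
  which accounts for the failure observed in~\cite{LRZ}.
\end{Example}

\begin{Example}[Thirty-six factors]\label{ex:36}
  Let $P=\chi$. Write $v=v_1+v_2$, where $v_1$ consists of the
  coordinates $x_j,y_j$ with $j\le3$, and put $Q(v)=\sum_{j>3}x_jy_j$.
  For $m$ in $\Sigma$ we have $q_m(v)\equiv q_m(v_1)+Q(v)\bmod 2$. The
  count above, applied in genus $3$, gives the following values of
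  $\ord_\chi(v)$:
  \[
    \begin{array}{c|cc}
      &Q(v)=0&Q(v)=1\\ \hline
      v_1=0&0&36\\
      v_1\ne0&16&20
    \end{array}
  \]
  So~\eqref{eq:cong} holds. Here $h=9$ and $\tr Q\equiv g-3$, so that
  $gh+\tr Q$ is odd for every $g$. This proves the Fact stated in the
  introduction. The character $\nu_Q$ is
  \begin{equation}\label{eq:nu36}
    \nu(\sigma)=\prod_{j>3}(-1)^{(a_{jj}-1)/2}.
  \end{equation}
\end{Example}

\begin{Example}[Twenty-eight factors]
  For $g\ge4$ there is a shorter odd product. Fix an odd characteristic
  $n$ of genus $g-3$, and combine it with each of the 28 odd
  characteristics of genus $3$. This yields 28 even characteristics of
  genus $g$. The order of their product is $0$ or $16$ if $q_n(v_2)=0$,
  and it is $28$ or $12$ if $q_n(v_2)=1$. Theorem~\ref{thm:root} applies
  with $Q(v)=q_n(v_2)$ and $h=7$, and $7g+g-3$ is odd.
\end{Example}

\begin{Remark}
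  In genus $4$, sorting the even characteristics by the pair
  $(m_4',m_4'')$ gives the decomposition $136=36+36+36+28$. The even
  product of Example~\ref{ex:all} is thus a product of four odd ones.
\end{Remark}

\part*{Part III: Applications and open questions}

\section{A Teichm\"uller modular form of weight nine}\label{sec:nine}

For arithmetic purposes we need to know that no constant has to be
inserted in the identity $\chi=F^2$ to make $F$ rational. Let
$R=\Z[\frac12,i]$. Let $\A$ and $\M$ be the fine moduli schemes over $R$
of principally polarized abelian varieties of dimension $g$, and of
smooth curves of genus $g$, with a symplectic basis $\alpha$ of the
$4$-torsion. The scheme $\M$ is smooth over $R$ with geometrically
irreducible fibres~\cite{DM}. On both spaces we denote by $\lambda$ the
determinant of the Hodge bundle.

The function $\chi$ is a modular form of weight $18$ on $\Gamma(2)$. Its
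character is trivial by~\eqref{eq:modular}, and its Fourier coefficients
are integers. By the $q$-expansion principle~\cite[Ch.~V]{FC}, it
defines a section of $\lambda^{18}$ on $\A$, if we use the customary
trivialization $(2\pi i)^gdz_1\wedge\dots\wedge dz_g$ of $\lambda$ over
$\HP_g$. Let $(A,\alpha)$ be a point of $\A$ over a field and $\omega$ a
non-zero $g$-form on $A$. We write the value of the section as
$\chi(A,\alpha,\omega)\,\omega^{18}$. Changing $\omega$ multiplies
$\chi(A,\alpha,\omega)$ by a square.

We quote the case of genus three in the following form.

\begin{TheoremX}[\cite{LRZ}]
  Let $C$ be a non-hyperelliptic curve of genus $3$ over a field
  $k\subset\C$. Let $(\Omega_1,\Omega_2)$ be the period matrix of a basis
  of differentials defined over $k$. Then
  \[
    (2\pi)^{54}\det(\Omega_2)^{-18}\,\chi(\Omega_2^{-1}\Omega_1)
  \]
  is a non-zero square in $k$.
\end{TheoremX}

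If $k$ contains $i$, this says that $\chi(A,\alpha,\omega)$ is a non-zero
square for the Jacobian $A$ of $C$.

\begin{Proposition}\label{prop:integral}
  There is a section $F$ of $\lambda^9$ on $\M$, defined over $R$, such
  that $F^2=\chi$ and
  \begin{equation}\label{eq:alg}
    F(C,\sigma\alpha)=\nu(\sigma)\,F(C,\alpha)
    \qquad\bigl(\sigma\in\Gamma(2)/\Gamma(4)\bigr),
  \end{equation}
  where $\nu$ is the character~\eqref{eq:nu36}.
\end{Proposition}

\begin{proof}
  By Example~\ref{ex:36}, there is a holomorphic section $F$ with these
  properties on $\M(\C)=\T/\Mod(4)$. So the double cover of $\M_\C$
  defined by a square root of $\chi$ is reducible as an analytic space,
  and hence as a variety. This shows that $F$ is algebraic. Put
  $K=\Q(i)$. Since $\M_K$ is geometrically irreducible, it follows that
  \[
    \chi=c\,F_0^2
  \]
  with $c$ in $K^*$ and a section $F_0$ defined over $K$.

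  We claim that $c$ is a square in $K$. It is enough to find a field $E$
  in which $K$ is algebraically closed, and a point of $\M(E)$ at which
  $\chi$ is a non-zero square. For $g=3$ the generic point will do, by
  the theorem just quoted.

  For $g>3$, consider the moduli spaces over $K$ of pointed curves of
  genus $3$ and of genus $g-3$ with level $4$ structure, and let $E_0$ be
  the function field of their product. Glue the two generic curves at
  their marked points, and deform the result to a curve over
  $E_0[[u]]$ with smooth generic fibre. Its Jacobian is an abelian scheme
  whose special fibre is the product $J_1\times J_2$ of the two
  Jacobians. The level structure of $J_1\times J_2$ lifts, because the
  $4$-torsion is \'etale.

  On $\HP_3\times\HP_{g-3}$ we have
  \[
    \chi\bigl(\diag(\tau_1,\tau_2)\bigr)
    =\chi(\tau_1)\,\bigl(\theta_0(\tau_2)^2\bigr)^{18}.
  \]
  Here $\theta_0^2$ is a modular form of weight $1$ and level $4$ with
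  integer coefficients, and it does not vanish at $J_2$. The first factor
  is a non-zero square at $J_1$. So the value of $\chi$ on our abelian
  scheme is a unit of $E_0[[u]]$ whose residue is a square. It is
  therefore a square itself, and we can take $E=E_0((u))$. The claim
  follows.

  Thus $F$ is defined over $K$. It is a rational section of a line bundle
  on the normal scheme $\M$, and its square is regular. So $F$ is
  regular. The identity~\eqref{eq:alg} holds over $R$ because it holds
  over $\C$.
\end{proof}

\section{Serre's obstruction}\label{sec:serre}

Let $k$ be a field of characteristic different from $2$, with separable
closure $k^s$. Let $A$ be a principally polarized abelian variety over
$k$ which is the Jacobian of a smooth curve over $\bar k$. We recall the
precise form of the Torelli theorem.

\begin{TheoremX}[Serre \cite{Serre}]
  There are a curve $C$ over $k$ with Jacobian $J$, a character
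  $\varepsilon:\Gal(k^s/k)\to\{\pm1\}$, and an isomorphism $\phi:J\to A$
  of polarized varieties over $k^s$, such that
  $\gamma(\phi)=\varepsilon(\gamma)\phi$ for all $\gamma$. If $C$ is
  hyperelliptic, one can take $\varepsilon=1$. Otherwise $\varepsilon$ is
  unique, and $A$ is a Jacobian over $k$ if and only if $\varepsilon=1$.
\end{TheoremX}

The class $d(A)$ is the one which corresponds to $\varepsilon$ by Kummer
theory.

Suppose now that $k$ contains $i=\sqrt{-1}$ and that $A[2]$ is rational.
Choose a symplectic basis $\alpha$ of $A[4]$ over $k^s$. The Galois group
then acts on $\alpha$ through a homomorphism $\rho$ to
$\Gamma(2)/\Gamma(4)$.

\begin{Theorem}\label{thm:serre}
  In this situation, let $\omega$ be a non-zero $g$-form on $A$ defined
  over $k$. Then $\chi(A,\alpha,\omega)$ lies in $k$. If it is non-zero,
  then $C$ is not hyperelliptic, and
  \[
    \gamma\Bigl(\sqrt{\chi(A,\alpha,\omega)}\Bigr)
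    =\varepsilon(\gamma)\,\nu\bigl(\rho(\gamma)\bigr)\,
    \sqrt{\chi(A,\alpha,\omega)}
  \]
  for all $\gamma$ in $\Gal(k^s/k)$. If in addition $A[4]$ is rational,
  then $d(A)$ is the square class of $\chi(A,\alpha,\omega)$.
\end{Theorem}

\begin{proof}
  Each of the isomorphisms $\psi=\pm\phi$ identifies the Hodge lines of
  $C$ and $A$. Define $r(\psi,\alpha)$ in $k^s$ by
  \[
    F(C,\psi^{-1}\alpha)=r(\psi,\alpha)\,(\psi^*\omega)^9 .
  \]
  Then $r(\psi,\alpha)^2=\chi(A,\alpha,\omega)$. If we replace $\psi$ by
  $-\psi$, the left-hand side is multiplied by $\nu(-1)=(-1)^{g-3}$, and
  $(\psi^*\omega)^9$ is multiplied by $(-1)^{g}$. Together
  with~\eqref{eq:alg} this gives
  \[
    r(-\psi,\alpha)=-r(\psi,\alpha),\qquad
    r(\psi,\sigma\alpha)=\nu(\sigma)\,r(\psi,\alpha).
  \]
  Since $F$, $C$ and $\omega$ are defined over $k$, we obtain
  \[
    \gamma\bigl(r(\phi,\alpha)\bigr)
    =r\bigl(\varepsilon(\gamma)\phi,\rho(\gamma)\alpha\bigr)
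    =\varepsilon(\gamma)\,\nu(\rho(\gamma))\,r(\phi,\alpha).
  \]
  This is the stated formula. It also shows that $r(\phi,\alpha)^2$ lies
  in $k$.

  If $C$ is hyperelliptic, then $\phi$ and $-\phi$ differ by an
  automorphism of $C$. Hence $r(-\phi,\alpha)=r(\phi,\alpha)$, which
  forces $r(\phi,\alpha)=0$.
\end{proof}

The theorem stated in the introduction follows, since $k$ contains $i$
whenever $A[4]$ is rational. The condition $\chi\neq0$ depends on the
basis $\alpha$, which we are free to choose.

\begin{Corollary}\label{cor:four}
  If fewer than $2^{g-1}(2^g+1)/36$ of the even theta constants of $A$
  vanish, then $\chi(A,\alpha,\omega)\ne0$ for some $\alpha$. For $g=4$
  this is the case whenever $C$ is not hyperelliptic.
\end{Corollary}

\begin{proof}
  A change of basis replaces $\Sigma$ by a translate under $\Gamma$, and
  $\Gamma$ is transitive on the $2^{g-1}(2^g+1)$ even characteristics.
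  Under our assumption, a translate of $\Sigma$ contains on average less
  than one characteristic whose theta constant vanishes. So some
  translate contains none.

  On a non-hyperelliptic curve of genus $4$, a vanishing even theta
  constant corresponds to a half-canonical pencil of degree $3$. Such a
  pencil exists only if the unique quadric through the canonical curve is
  a cone, and it is then cut out by the ruling. So at most one theta
  constant vanishes, and $1<136/36$.
\end{proof}

\section{A formula without level structure}\label{sec:fourth}

We keep the notation $k$, $A$, $C$, $J$, $\phi$, but drop all
assumptions on torsion points. Let $L$ be the pullback of the Poincar\'e
bundle to $A$ along the graph of the polarization. It is defined over
$k$ and rigidified at the origin. Over $\bar k$ it is isomorphic to
$\mathcal O(2\Theta)$, where $\Theta$ is a symmetric theta divisor. In
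particular $L$ has no base points, and all its sections are even.

Choose formal coordinates $z$ at the origin in which $-1$ acts as
$z\mapsto-z$, and an even trivialization of $L$ which extends the
rigidification. A section $s$ vanishing at the origin then has an
expansion
\[
  s=s_2(z)+s_4(z)+\cdots
\]
into homogeneous polynomials on $\Lie A$. Suppose that $s_2=\ell^2$ for
a linear form $\ell$, and that $U$ is a vector with $\ell(U)=0$. Every
odd formal arc with tangent vector $U$ has the form $z(t)=tU+O(t^3)$, and
along it
\begin{equation}\label{eq:arc}
  s(z(t))=s_4(U)\,t^4+O(t^5).
\end{equation}
So the number $s_4(U)$ does not depend on our choices.

If $C$ is not hyperelliptic, then $\phi$ carries its canonical model to
a curve $X$ in $\mathbb P(\Lie A)$. This curve is defined over $k$, since
$-1$ acts trivially on the projective space.

\begin{Theorem}\label{thm:fourth}
  Assume that $C$ is not hyperelliptic. Let $K$ be any extension field of
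  $k$. Let $U$ in $\Lie A\otimes K$ represent a point of $X$, and let
  $\ell$ be a linear form over $K$ whose kernel meets $X$ transversally
  at this point. Then $L$ has a section $s$ over $K$ with $s(0)=0$ and
  $s_2=\ell^2$. For every such section, $s_4(U)$ is non-zero and
  \[
    d(A)\equiv-s_4(U)\bmod K^{*2}.
  \]
\end{Theorem}

This determines $d(A)$ in all cases, because $k^*/k^{*2}$ injects into
$K^*/K^{*2}$ when $K$ is the function field of $X$. One can also use any
point of odd degree, and over a finite field such points always exist.

For the proof we use the restriction of theta functions of order two to
the surface $C-C$. Over $\C$ this was described by Fay~\cite{Fay}; see
also Welters~\cite{Welters}. We identify linear forms on $\Lie J$ with
regular differentials on $C$.

\begin{Lemma}\label{lem:fay}
  Let $s$ be a section of $L$ on $J$ with $s(0)=0$, and write
  $s_2=\sum c_{ij}\omega_i\omega_j$ with $c_{ij}=c_{ji}$. Let $t$ be a
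  local parameter at a point of $C$, let $p(t)$ be the corresponding
  formal point, and write $\omega_i=f_i(t)\,dt$. Then
  \[
    s\bigl(p(t_1)-p(t_2)\bigr)
    =(t_1-t_2)^2\,u(t_1,t_2)\sum_{i,j}c_{ij}\,f_i(t_1)f_j(t_2)
  \]
  with a power series $u$ such that $u(0,0)=1$.
\end{Lemma}

\begin{proof}
  Let $\delta:C\times C\to J$ be the difference map and $\Delta$ the
  diagonal. By Riemann's theorem and the seesaw principle,
  \[
    \delta^*L\cong(\Omega_C^1\boxtimes\Omega_C^1)(2\Delta).
  \]
  Both sides are canonically trivial along $\Delta$. This normalizes the
  isomorphism and shows that it exists for the universal curve. Since $s$
  vanishes to order two at the origin, $\delta^*s$ is an element of
  $H^0(\Omega^1_C)^{\otimes2}$. The lemma asserts that this element is
  $\sum c_{ij}\,\omega_i\otimes\omega_j$.

  Over $\C$, let $E$ be the prime form, $B$ the normalized
  bidifferential, and $\omega_i$ the normalized differentials. Every theta
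  function $s$ of order two satisfies
  \[
    s(p-p')=E(p,p')^2\Bigl(s(0)\,B(p,p')
    +\tfrac12\sum_{i,j}\partial_i\partial_js(0)\,\omega_i(p)\,\omega_j(p')\Bigr).
  \]
  Indeed, this is \cite[Cor.~2.12]{Fay} for the functions
  $\theta_0(\tau,z+e)\,\theta_0(\tau,z-e)$, and these span the space. The
  assertion follows over $\C$.

  In general, the sections of $L$ vanishing at the origin form a vector
  bundle on the moduli stack of curves over $\Z[\frac12]$. The assertion
  says that two homomorphisms from this bundle to the tensor square of
  the Hodge bundle coincide. The stack is smooth over $\Z[\frac12]$, so
  it is enough to know this over $\C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fourth}]
  We first show that the linear map $s\mapsto s_2$ is onto the space of
  quadratic forms. This can be checked over $\bar k$. For a smooth point
  $e$ of $\Theta$, consider the section with divisor
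  $(\Theta+e)+(\Theta-e)$. Its quadratic term is a non-zero multiple of
  $\ell_e^2$, where $\ell_e$ defines the tangent hyperplane of $\Theta$
  at $e$. Every hyperplane spanned by $g-1$ points of $X$ occurs in this
  way. Such hyperplanes are dense, so the squares $\ell_e^2$ span all
  quadratic forms.

  Suppose next that $A=J$. The vector $U$ is tangent to $C$ at a
  $K$-rational point. Choose a local parameter $t$ there, and write
  $U=\kappa\,\partial_t$ and $\ell=f(t)\,dt$. Then $\kappa$ lies in $K^*$,
  and our hypothesis means that $f(0)=0$ and $f'(0)\ne0$. The arc
  $p(t/2)-p(-t/2)$ is odd and has tangent vector $\partial_t$. By
  Lemma~\ref{lem:fay}, the value of $s$ along it is
  \[
    t^2f(t/2)f(-t/2)\bigl(1+O(t)\bigr)=-\tfrac14f'(0)^2\,t^4+O(t^5).
  \]
  Comparison with~\eqref{eq:arc} gives
  \begin{equation}\label{eq:square}
    -s_4(U)=\bigl(\tfrac12\kappa^2f'(0)\bigr)^2,
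  \end{equation}
  which is a non-zero square.

  In general, let $d$ in $k^*$ represent $d(A)$. The Galois group acts on
  $\phi$ and on $\sqrt d$ by the same character. Hence
  \[
    \phi^*\ell=\sqrt d\;\tilde\ell,\qquad
    \phi^{-1}_*U=\sqrt d\;\tilde U
  \]
  with $\tilde\ell$ and $\tilde U$ defined over $K$. The section
  $\tilde s=d^{-1}\phi^*s$ is also defined over $K$, because $s$ is even,
  and it satisfies $\tilde s_2=\tilde\ell^{\,2}$. We find
  $s_4(U)=d^3\,\tilde s_4(\tilde U)$, and $-\tilde s_4(\tilde U)$ is a
  non-zero square by~\eqref{eq:square}.
\end{proof}

\section{Further remarks and open questions}

\subsection{The KP equation}
Over $\C$, Theorem~\ref{thm:fourth} can be put in terms of theta
constants of order two and their derivatives. Let $\vec\theta$ be the
vector formed by a basis of $H^0(L)$, and let $U$ represent a point of
$X$. By Lemma~\ref{lem:fay}, $s_4(U)$ vanishes whenever $s(0)$ and $s_2$
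do. Hence there is a linear relation
\[
  \partial_U^4\vec\theta(0)=b_0\,\vec\theta(0)
  +\sum_{i,j}b_{ij}\,\partial_i\partial_j\vec\theta(0),
\]
and $s_4(U)=\frac1{12}\sum b_{ij}\ell_i\ell_j$ for a section $s$ as in
the theorem. This relation is the Kadomtsev--Petviashvili equation in the
form used by Dubrovin~\cite{Dubrovin}. Serre's obstruction is therefore
the square class of $-3\sum b_{ij}\ell_i\ell_j$.

\subsection{Vanishing theta constants}
The root of an odd product vanishes at every hyperelliptic curve, since
such a curve gives a fixed point of $-1$ on Torelli space.
Corollary~\ref{cor:four} provides the converse in genus $4$. \emph{Is a
smooth curve of arbitrary genus hyperelliptic as soon as all translates
of $\chi$ under $\Gamma$ vanish at its Jacobian?}

\subsection{Level one}
The exponents of a theta product are invariant under $\Gamma$ only if it
is a power of the product in Example~\ref{ex:all}, and for $g\ge4$ all
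these powers are even. So some level structure is unavoidable in
Theorem~\ref{thm:serre}. For odd $g$, one can form Teichm\"uller modular
forms of odd weight and level one by multiplying $F$ with Siegel modular
forms of level $4$ and even weight and taking traces. \emph{Does the
square of one of these traces have a simple non-zero expression in theta
constants?}

\begin{thebibliography}{LMW88}

\bibitem[BR11]{BR}
A.~Beauville and C.~Ritzenthaler.
Jacobians among abelian threefolds: a geometric approach.
\emph{Math. Ann.}, 350:793--799, 2011.

\bibitem[BC78]{BC}
J.~S. Birman and R.~Craggs.
The $\mu$-invariant of 3-manifolds and certain structural properties of
the group of homeomorphisms of a closed, oriented 2-manifold.
\emph{Trans. Amer. Math. Soc.}, 237:283--309, 1978.

\bibitem[DM69]{DM}
P.~Deligne and D.~Mumford.
The irreducibility of the space of curves of given genus.
\emph{Publ. Math. IH\'ES}, 36:75--109, 1969.

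\bibitem[Dub81]{Dubrovin}
B.~A. Dubrovin.
Theta functions and non-linear equations.
\emph{Russian Math. Surveys}, 36(2):11--92, 1981.

\bibitem[FC90]{FC}
G.~Faltings and C.-L. Chai.
\emph{Degeneration of abelian varieties}.
Springer, Berlin, 1990.

\bibitem[Fay73]{Fay}
J.~D. Fay.
\emph{Theta functions on Riemann surfaces}.
Lecture Notes in Mathematics 352. Springer, Berlin, 1973.

\bibitem[Hum92]{Humphries}
S.~P. Humphries.
Normal closures of powers of Dehn twists in mapping class groups.
\emph{Glasgow Math. J.}, 34:314--317, 1992.

\bibitem[Ich96]{Ichikawa}
T.~Ichikawa.
Theta constants and Teichm\"uller modular forms.
\emph{J. Number Theory}, 61:409--419, 1996.

\bibitem[Igu72]{Igusa}
J.-I. Igusa.
\emph{Theta functions}.
Springer, Berlin, 1972.

\bibitem[Kle90]{Klein}
F.~Klein.
Zur Theorie der Abel'schen Functionen.
\emph{Math. Ann.}, 36:1--83, 1890.

\bibitem[LR07]{LR}
G.~Lachaud and C.~Ritzenthaler.
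On a conjecture of Serre on abelian threefolds.
arXiv:0710.3303, 2007.

\bibitem[LRZ10]{LRZ}
G.~Lachaud, C.~Ritzenthaler, and A.~Zykin.
Jacobians among abelian threefolds: a formula of Klein and a question of
Serre.
\emph{Math. Res. Lett.}, 17:323--333, 2010. arXiv:0802.4017.

\bibitem[LMW88]{LMW}
R.~Lee, E.~Y. Miller, and S.~H. Weintraub.
Rochlin invariants, theta functions and the holonomy of some determinant
line bundles.
\emph{J. Reine Angew. Math.}, 392:187--218, 1988.

\bibitem[Mea07]{Meagher}
S.~Meagher.
Twists of genus three Jacobians.
arXiv:0711.0415, 2007.

\bibitem[Rit10]{Rit}
C.~Ritzenthaler.
Explicit computations of Serre's obstruction for genus-3 curves and
application to optimal curves.
\emph{LMS J. Comput. Math.}, 13:192--207, 2010.

\bibitem[Sat10]{Sato}
M.~Sato.
The abelianization of the level $d$ mapping class group.
\emph{J. Topol.}, 3:847--882, 2010.

\bibitem[Ser01]{Serre}
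J.-P. Serre.
Appendix to: K.~Lauter, Geometric methods for improving the upper bounds
on the number of rational points on algebraic curves over finite fields.
\emph{J. Algebraic Geom.}, 10:19--36, 2001.

\bibitem[Tei88]{Teixidor}
M.~Teixidor i Bigas.
The divisor of curves with a vanishing theta-null.
\emph{Compositio Math.}, 66:15--22, 1988.

\bibitem[Tsu91]{Tsu}
S.~Tsuyumine.
Thetanullwerte on a moduli space of curves and hyperelliptic loci.
\emph{Math. Z.}, 207:539--568, 1991.

\bibitem[Wel86]{Welters}
G.~E. Welters.
The surface $C-C$ on Jacobi varieties and 2nd order theta functions.
\emph{Acta Math.}, 157:1--22, 1986.

\end{thebibliography}

\end{document}
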